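# Structural Stability and Renormalization Group for Fronts without a Comparison Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that structural stability selects the front velocity in a general class of semilinear parabolic systems of arbitrary order. Under linear stability hypotheses, pushed and pulled fronts survive for all time when the reaction is cut off at small amplitude, whereas fronts carried by a slowly decaying tail are destroyed. The cutoff may be non-smooth and may vary in space and time. A renormalization group argument gives the position of the perturbed pulled front. An example shows that, for systems, the principle fails if all $p$-small perturbations are admitted.

---

A front invading an unstable state usually belongs to a continuum of linearly stable travelling waves, only one of which is seen. Paquette, Chen, Goldenfeld and Oono [1] proposed to identify it by perturbing the equation. For $\psi_t=\psi_{xx}+F(\psi)$ they showed that the minimal speed, and no other, survives the uniformly small, one-sidedly controlled changes of $F$ that they called $p$-small. For a fourth-order equation and for coupled systems their evidence was numerical.

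Later work has followed two lines. Brunet and Derrida [2] found that a cutoff at amplitude $\epsilon$ slows a pulled front by an amount of order $1/\log^2\epsilon$, and Kessler, Ner and Sander [3] found a power law for pushed fronts. The proofs for deterministic partial differential equations known to us [4] concern scalar second-order equations, and use the phase plane or a variational principle. Separately, Avery and Scheel [5] and Avery [6] proved, without a comparison principle, that marginally stable pulled fronts attract open sets of steep data. Their hypotheses persist under smooth small changes of the equation. A cutoff is not such a change, since it alters $F'(0)$ by an amount of order one.

This Letter has three aims. The first is to prove the selection principle of [1] for systems and higher-order equations, as a statement about time-dependent solutions. The second is to locate the perturbed pulled front by a renormalization group (RG) iteration, uniformly in time and in the cutoff. The third is to show that the class of perturbations cannot be enlarged to all $p$-small ones. We borrow the picture of a diffusive leading edge between absorbing walls from [2,7], the iteration over scales from [8], and exponential weights from [9].

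Consider, for $\psi(x,t)\in\mathbb R^n$ on the line,
$$\partial_t\psi=P(\partial_x)\psi+F(\psi)+\delta F .\tag{1}$$
Here $P$ is a real matrix polynomial of degree $2m$ with $P(0)=0$, and $F$ is smooth with $F(0)=0$. The measurable perturbation $\delta F$ may depend on $\psi$, $x$ and $t$. Extending [1], we call it *$p$-small* if
$$|\delta F|\le\epsilon,\qquad \psi\cdot\delta F\le p|\psi|^2\tag{2}$$
with $\epsilon$ and $p$ small. It is a *cutoff* of strength $\mu>0$ if also
$$\psi\cdot\delta F\le p|\psi|^2-\mu(\mathbf e\cdot\psi)^2\quad\text{for }|\psi|\le\mu\epsilon ,\tag{3}$$
where $\mathbf e$ is the direction of the leading edge, specified below. These conditions are needed only on a bounded range of $\psi$. Solutions are mild solutions. For $\delta F$ Lipschitz in $\psi$ they exist and are unique, and our bounds make them global.

Let $q(x-ct)$ be a bounded travelling wave of the unperturbed equation with $q(+\infty)=0$. A solution of (1) *follows $q$ within $\kappa$* if, for some Lipschitz function $X(t)$,
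$$|\dot X-c|\le\kappa,\qquad |\psi(\xi+X(t),t)-q(\xi)|\le\kappa\qquad(\xi\in\mathbb R,\ t\ge0).$$
Initial data are *steep* if the norm $\sup e^{Nx_+}|\psi|+\sup|\psi_x|$ is finite. Here $N$ is fixed and exceeds twice the exponents $\eta,\eta'$ used below. We write $\|\cdot\|$ for the $L^2$ norm, and $C,\theta$ for positive constants that may change from line to line.

Given $\eta>0$, let $\omega$ be a smooth positive weight equal to $1$ for $\xi\le-1$ and to $e^{\eta\xi}$ for $\xi\ge1$. Put
$$\mathcal L=\omega\,[P(\partial)+c\partial+F'(q)]\,\omega^{-1},\qquad A(\nu)=P(\nu-\eta)+c(\nu-\eta)+F'(0)=\sum_jA_j\nu^j .\tag{4}$$
The leading edge is strictly stable at $\eta$ if
$$\operatorname{Re}\,v^*A(ik)v\le-\theta(1+k^{2m})|v|^2\qquad(k\in\mathbb R,\ v\in\mathbb C^n).\tag{5}$$

We distinguish three kinds of front. The front is *flat* if (5) holds for some $\eta$ with $e^{\eta\xi}q\notin L^2(0,\infty)$. All Fisher fronts above the minimal speed are flat.

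The front is *pushed* if, for some $\eta$, (5) holds, $q$ and $q'$ are $O(e^{-\eta_+\xi})$ with $\eta_+>\eta$, and the $L^\infty$ spectrum of $\mathcal L$ lies in $\operatorname{Re}\lambda\le-\theta$ apart from the simple eigenvalue $0$.

The front is *pulled* if the following three conditions hold. First, for some $\eta$ and some unit vector $\mathbf e$, with $Q=1-\mathbf e\mathbf e^T$,
$$A_0\mathbf e=0,\qquad \mathbf e\cdot A_1\mathbf e=0,\qquad \operatorname{Re}\,v^*A(ik)v\le-\theta\big[(k^2+k^{2m})|v|^2+|Qv|^2\big].\tag{6}$$
Second, $e^{\eta\xi}q=\xi\mathbf e+O(1)$ at $+\infty$, and $q(-\infty)$ is an equilibrium with strictly stable spectrum. Third, with $|z|_\flat=\sup(1+\xi_+)^{-1}|z|$,
$$|e^{t\mathcal L}h|_\flat\le C_a(1+t)^{-3/2}\sup e^{a|\xi|}|h|\qquad\text{for every }a>0.\tag{7}$$
By (6), $A_0^T\mathbf e=0$, and for small $k$ the matrix $A(ik)$ has a simple eigenvalue $\lambda(k)=-Dk^2+O(k^3)$ with $D>0$.

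Given the first two conditions, (7) holds when $\mathcal L$ has no eigenvalue in $\operatorname{Re}\lambda\ge0$ and no bounded null vector. This is proved in [5] for scalar equations of any order and in [6] for second-order systems, with the stronger bound $Ct^{-3/2}\int(1+\xi_+)|h|$ at large times. For scalar equations our hypotheses therefore follow from those of [5]. For systems, (5) and (6) ask in addition that stability of the leading edge be visible in one fixed inner product, the one used in (2) and (3).

**Theorem 1.** *Let $q$ be flat. There are $\kappa,K>0$ such that, for every $\epsilon>0$ and the cutoff $\delta F=-K\psi/\max(1,K|\psi|/\epsilon)$, no solution with $\psi(+\infty,0)=0$ follows $q$ within $\kappa$.*

**Theorem 2.** *Let $q$ be pushed, and let (5) hold also at $\eta'\in(\eta,\eta_+)$, as it does for $\eta'$ near $\eta$. For each $\kappa>0$ there is an open set of steep data, some of them zero for large $x$, with the following property. For all small $\epsilon,p$ and every perturbation obeying (2), solutions from this set follow $q$ within $\kappa$, and $|\dot X-c|\le C(e^{-\theta t}+\epsilon^{1-\eta/\eta'})$.*

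**Theorem 3.** *Let $q$ be pulled and let $\kappa,\mu>0$. There is an open set of steep data, some of them zero for large $x$, and there are $\epsilon_0,p_0>0$, with the following property. For every cutoff of strength $\mu$ with $\epsilon\le\epsilon_0$ and $p\le p_0$, solutions from this set follow $q$ within $\kappa$. Moreover, put*
$$L=\frac{\log(1/\epsilon)}{\eta},\qquad \Delta(t)=\frac{3}{2\eta}\log\big(1+\min(t,L^2)\big)+\frac{\pi^2\eta D}{\log^2\epsilon}\,t .\tag{8}$$
*For each $\vartheta>0$ there is $C_\vartheta$ such that $|X(t)-ct+\Delta(t)|\le\vartheta\Delta(t)+C_\vartheta$ for all $t\ge0$ and all sufficiently small $\epsilon$.*

Thus, of the three kinds, exactly the pushed and pulled fronts survive every cutoff at small enough amplitude. The initial data do not depend on the perturbation. Formula (8) shows Bramson's delay [7] giving way, at time $L^2$, to the Brunet–Derrida drift.

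All three proofs use a weighted energy. In the frame $\xi=x-X(t)$, the function $w=e^{\zeta\xi}\psi$ satisfies
$$\frac12\frac{d}{dt}\|w\|^2=\int w\cdot A(\partial+\eta-\zeta)w-\zeta(\dot X-c)\|w\|^2+\int e^{2\zeta\xi}\psi\cdot[F(\psi)-F'(0)\psi+\delta F].\tag{9}$$
We use only upper bounds for the right side. They are justified by truncating the weight, applying Gårding's inequality and (2), and removing the truncation. We also use the standard short-time Gaussian bounds for parabolic systems [10]. In particular $\psi_x$ is bounded while $\psi$ is.

Suppose (5) holds at $\zeta$, and $\psi$ follows $q$ within $\kappa$, with $\kappa$ and $p$ below fixed small thresholds. Beyond a fixed value of $\xi$, the last integral in (9) is absorbed by the first. The rest of it is bounded. Hence
$$\frac{d}{dt}\|w\|^2\le-\theta\|w\|^2+C_0 ,\tag{10}$$
with $C_0$ independent of $\kappa$, $\epsilon$ and the data.

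*Proof of Theorem 1.* Take $K$ so large that $P(\partial)+F'(0)-K$ is exponentially stable. Let $\phi$ solve the perturbed equation with the initial value of $\psi$ set to zero except very far to the right. Then $\phi$ stays small and tends to zero uniformly, and $\psi-\phi$ vanishes initially for large $x$.

The map $-\delta F$ is the projection of $K\psi$ on a ball, so $(\psi-\phi)\cdot[\delta F(\psi)-\delta F(\phi)]\le0$. The derivation of (10) therefore applies to $w=e^{\eta\xi}(\psi-\phi)$. If $\psi$ followed $q$ within $\kappa$, letting $t\to\infty$ would give
$$\int_0^\infty e^{2\eta\xi}(|q|-\kappa)_+^2\,d\xi\le C_0/\theta .$$
This is false for small $\kappa$. ∎

*Proof of Theorem 2.* Put $\epsilon_1=\epsilon^{1-\eta/\eta'}$ and $L'=\log(1/\epsilon)/\eta'$. Let $\chi$ decrease smoothly from $1$ to $0$ on $[L',L'+1]$, and set $v=\psi-q$ and $U=\chi\omega v$. Write the spectral projection on the kernel of $\mathcal L$ as $\pi_0(\cdot)\,\omega q'$. Define $X$ by $\dot X=c-\pi_0(U)$, $X(0)=0$.

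Take data near a far truncation of $q$. Then $U(0)$ is small, and $e^{\eta'\xi}\psi(0)$ is bounded by a fixed constant in $L^2\cap L^\infty$. As long as $U$ and $v$ are uniformly small, (10) holds with $\zeta=\eta'$. Writing $F(\psi)$ as a bounded matrix times $\psi$, and using the Gaussian bounds over one unit of time, we get
$$|\psi|\le C(e^{-\eta'\xi}+\epsilon).$$
So $|v|\le C\epsilon$ for $\xi\ge L'$, and $|\omega v|\le C\epsilon_1$ on the support of $\chi'$. Also $|\chi\omega\,\delta F|$ and $|(1-\chi)\omega q'|$ are at most $C\epsilon_1$. Consequently
$$U_t=\tilde{\mathcal L}U+\sum_{j<2m}\partial^jh_j,\qquad \tilde{\mathcal L}=\mathcal L-\omega q'\pi_0,\qquad \|h_j\|_\infty\le C(\|U\|_\infty^2+\epsilon_1).$$
In $\tilde{\mathcal L}$ the eigenvalue $0$ has moved to $-1$, so $e^{t\tilde{\mathcal L}}\partial^j$ has norm at most $Ct^{-j/2m}e^{-\theta t}$ on $L^\infty$. Duhamel's formula gives $\|U(t)\|_\infty\le C(e^{-\theta t}\|U(0)\|_\infty+\epsilon_1)$. By continuity, $U$ and $v$ remain small for all time. ∎

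The pulled case has no spectral gap, and here we need the RG. Lemmas 1 and 2 show that the core of the front is controlled by its leading edge. Lemma 3 shows that the rescaled leading edge obeys a heat equation whatever the cutoff. Lemmas 4 and 5 allow these facts to be iterated.

From now on frames move at speed $c$, and
$$a=\eta/5,\qquad \|v\|_*=\sup e^{3a\xi_+}|v|,\qquad g(t)=t^{-3/4}+t^{-1+1/(4m)} .$$
By (6) there is a vector $\mathbf e_1$ with $\mathbf e_1^TA_0=-\mathbf e^TA_1$. Then
$$(\mathbf e+\nu\mathbf e_1)^TA(\nu)=\nu^2R(\nu),\qquad R(0)\mathbf e=D,\tag{11}$$
for a polynomial $R$. The last equality follows by applying both sides to the eigenvector for $\lambda(k)$.

**Lemma 1.** *(a) $|e^{t\mathcal L}h|_\flat\le C(1+t)^{-3/2}\sup e^{a\xi_+}|h|$.*

*(b) If $h=0$ for $\xi<3$, then $|e^{t\mathcal L}h|_\flat\le Cg(t)\|h\|$.*

*(c) For such $h$ and $B\in\{Q,\partial,\dots,\partial^{2m-1}\}$, we have $|e^{t\mathcal L}Bh|_\flat\le Cg(t)\|h/\xi\|$.*

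*Proof.* Let $\chi_+$ increase smoothly from $0$ to $1$ on $[1,2]$. If $\phi_t=A(\partial)\phi$, then
$$e^{t\mathcal L}\chi_+\phi(0)=\chi_+\phi(t)+\int_0^te^{(t-t')\mathcal L}\,[\mathcal L\chi_+-\chi_+A(\partial)]\,\phi(t')\,dt' .\tag{12}$$
The bracket has the form $\sum_{j<2m}\partial^jB_j(\xi)$ with exponentially localized $B_j$. By (7) and the short-time bounds, $e^{t\mathcal L}\partial^j$ maps localized functions into $|\cdot|_\flat$ with norm $O(t^{-j/2m})$ for $t\le1$ and $O(t^{-3/2})$ afterwards. Convolution with this function preserves the bound $g$. Hence $|\phi|\le(1+|\xi|)g(t)$ implies $|e^{t\mathcal L}\chi_+\phi(0)|_\flat\le Cg(t)$.

For (b), let $\phi(0)$ be the odd extension of $h$. For (c), let it be $B$ applied to the even extension, which we write as $\xi h_1$ with $h_1$ odd. Put $\mathcal M(k)=e^{ik\xi}e^{tA(ik)}B(ik)$, with $B=1$ in case (b). Up to constants, $\phi(\xi,t)$ is the integral of $\mathcal M$ against an odd Fourier transform in case (b). After one integration by parts, it is $\int\partial_k\mathcal M\,\hat h_1\,dk$ in case (c). Only the odd part of $\mathcal M$, respectively $\partial_k\mathcal M$, contributes.

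For small $k$, the critical mode contributes $e^{ik\xi+t\lambda(k)}[\mathbf e\mathbf e^T+O(k)]$ to $\mathcal M$ in case (b). In case (c) it contributes $e^{ik\xi+t\lambda(k)}[kB'+O(k^2)]$, with $B'$ a constant matrix. The leading terms $e^{-Dtk^2}\mathbf e\mathbf e^T$ and $\partial_k(ke^{-Dtk^2})B'$ are even. All other modes, and all $k$ away from zero, are exponentially damped by (6). In both cases the odd part is therefore at most
$$C(1+|\xi|)\Big[|k|e^{-\theta tk^2}+(1+|k|)^{2m-1}e^{-\theta t(1+k^{2m})}\Big].$$
Its $L^2$ norm is at most $C(1+|\xi|)g(t)$. The Cauchy–Schwarz inequality gives (b) and (c).

For (a), the part of $h$ in $\xi>-2$ is covered by (7). For the rest, use the mirror image of (12) with the linearization at $q(-\infty)$, whose semigroup decays exponentially on $L^\infty$. ∎

**Lemma 2.** *Let $\rho$ be large, $0<t\le\rho^2$ and $\kappa_1\le1$. Suppose that on $[0,t]$ the difference $v=\psi-q$ satisfies $\|v\|_*\le\kappa_1$ and $\|\omega v\|_{L^2(0,\rho)}\le\beta\rho^{3/2}$. If $t<\rho^2$, suppose also that $e^{a\xi_+}|\omega v|\le\beta$ for $\xi\le\rho$ at time $0$. Then*
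$$\sup_{\xi\le\rho/4}e^{3a\xi_+}|v(\xi,t)|\le C_1\big(\kappa_1^2+\beta+\rho^{-3}+\epsilon e^{2\eta\rho}\big).$$

*Proof.* The function $z=\omega v$ solves $z_t=\mathcal Lz+f$, where $e^{a\xi_+}|f|\le C(\kappa_1^2+\epsilon e^{2\eta\rho})$ for $\xi\le\rho$. Let $\chi$ be a smooth function of $\xi/\rho$ that decreases from $1$ to $0$ on $[\rho/2,3\rho/4]$. Call a source *admissible* if it is a sum of terms $\rho^{-2}h$ and $\rho^{-1}Bh$, where $B$ is as in Lemma 1(c), $h$ is supported in $[\rho/3,\rho]$, and $\|h\|\le C\beta\rho^{3/2}$. By Leibniz's rule,
$$(\partial_t-\mathcal L)(\chi z)=\chi f-\chi'A_1z+\text{admissible}.$$
To remove the $\mathbf e$ component of the middle term, take a fixed compactly supported mollifier $J$ and put
$$U=\chi z-J*(\chi'\mathbf e\mathbf e_1^Tz).$$
We have $A_0\mathbf e=0$ and $\mathbf e_1^TA_0=-\mathbf e^TA_1$. Also $J*h-h$ is the derivative of the convolution of $h$ with a fixed compactly supported function. Hence
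$$(\partial_t-\mathcal L)U=\tilde f-Q\chi'A_1z+\text{admissible},$$
and the middle term is now admissible too. Here $\tilde f$ consists of $\chi f$ and of terms supported in $[\rho/3,\rho]$ that contain $f$ or the factor $F'(q)-F'(0)=O(\xi e^{-\eta\xi})$. Since $|z|\le Ce^{2a\xi_+}$, it obeys the bound for $f$ up to $O(\rho^{-3})$.

Apply Duhamel's formula in the norm $|\cdot|_\flat$. Lemma 1(a) handles $\tilde f$. By (b) and (c), the admissible terms contribute at most $C\beta\rho^{-1/2}\int_0^{\rho^2}g\le C\beta$. If $t<\rho^2$, the initial value contributes $C\beta$ by (a). If $t=\rho^2$, its parts in $\xi<3$ and $\xi\ge3$ contribute $C\rho^{-3}$ and $C\beta$, by (a) and (b). Finally, $U=z$ for $\xi\le\rho/4$. ∎

Choose an origin $(t_0,x_0)$ and a scale $\ell\le L$, and set $\xi=x-ct-x_0$. Define
$$W(y,\tau)=\ell^{-1}e^{\eta\xi}\psi\quad\text{at }\ \xi=\ell y,\ t=t_0+\ell^2\tau,\qquad Y=L/\ell,\qquad \|W\|_s=\|e^{sy}W\|_{L^2(0,\infty)} .$$
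Let $H$ solve
$$H_\tau=DH_{yy}\ \text{ on }(0,Y),\qquad H(0,\tau)=H(Y,\tau)=0,\qquad H(\cdot,0)=\mathbf e\cdot W(\cdot,0),\tag{13}$$
and extend it by zero. We write $W(\tau)$ and $H(\tau)$ for the profiles at time $\tau$.

**Lemma 3.** *There is $p_0>0$ with the following property. Take a sequence of solutions, with cutoffs of strength $\mu$ and $p\le p_0$, along which $\ell\to\infty$ and $Y\to Y_\infty\in[1,\infty]$. Suppose that $\|W(0)\|_1$, $\tau_1$ and $\sup_{0\le\tau\le\tau_1}\|\psi\|_*$ are bounded. Then $\|W(\tau)\|_1$ is bounded on $[0,\tau_1]$, and*
$$\|W(\tau)-H(\tau)\mathbf e\|_s\to0$$
*uniformly on $[\tau_0,\tau_1]$ for each $\tau_0>0$. Here $s=1$ if $Y_\infty<\infty$, and $s=\frac12$ otherwise. If $Y_\infty=\infty$ and $W(0)$ converges in $\|\cdot\|_1$ to a function parallel to $\mathbf e$, we may take $\tau_0=0$.*

*Proof.* Use (9) with $\zeta=\eta+s/\ell$, for either value of $s$, so that $\|w\|^2=\ell^3\|W\|_s^2+O(1)$. Since $|v^*A_1v|\le C|v||Qv|$, Taylor's formula shows that $A(ik-s/\ell)$ obeys the inequality in (6), with a smaller $\theta$, up to an error $C\ell^{-2}|v|^2$.

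Let $\xi_1(t)$ be the last point where $|\psi|=\mu\epsilon$, or $-\infty$ if there is none, and put
$$\mathcal D=\|w_\xi\|^2+\|Qw\|^2+\|w\|^2_{L^2(\xi_1,\infty)} .$$
By (3), for small $p$ the linear term and the perturbation on $\xi>\xi_1$ together contribute at most $-\theta\mathcal D+C\ell^{-2}\|w\|^2$.

Next, $|w(\xi_1)|^2\le\mathcal D$, so $|w(\xi_1-r)|^2\le2(1+r)\mathcal D$ for $r>0$. At $\xi=\xi_1-r$ we have $\epsilon e^{\zeta\xi}=\mu^{-1}e^{-\zeta r}|w(\xi_1)|$. The two bounds in (2) then give
$$\int_{-\infty}^{\xi_1}e^{2\zeta\xi}\psi\cdot\delta F\le C\mathcal D\int_0^\infty(1+r)\min(p,e^{-\eta r})\,dr\le C\sqrt p\,\mathcal D .$$
This fixes $p_0$. The nonlinear term is at most $C\int e^{-3a\xi_+}|w|^2$. Since $|w(\xi)|^2\le2|w(0)|^2+2\xi\mathcal D$ for $\xi>0$, splitting at a large fixed $\xi$ bounds it by a constant plus an arbitrarily small multiple of $\mathcal D$. Altogether,
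$$\frac{d}{dt}\|w\|^2+\theta\mathcal D\le C\ell^{-2}\|w\|^2+C .\tag{14}$$

It follows that $\|W\|_1$ is bounded and $\int\mathcal D\,dt\le C\ell^3$. Thus $e^{sy}W$ is bounded in $L^2_\tau H^1_y$, and $e^{sy}QW\to0$ in $L^2_{\tau,y}$. At $y=0$ we have $W=O(1/\ell)$.

When $\xi_1\ge0$ we have $\mu^2e^{2\eta(\xi_1-L)}\le\mathcal D$. Hence $\xi_1\le L+\sqrt\ell$ outside a set of $\tau$ whose measure tends to zero. The last term of $\mathcal D$ then shows that $e^{sy}W\to0$ in $L^2_{\tau,y}$ on $y>Y+\ell^{-1/2}$.

On compact subsets of $0<y<Y_\infty$, the nonlinear term and $\delta F$, multiplied by $e^{\eta\xi}$, are exponentially small in $\ell$. By (11), in the sense of distributions,
$$\partial_\tau(\mathbf e\cdot W+\ell^{-1}\mathbf e_1\cdot W_y)=\partial_y^2R(\ell^{-1}\partial_y)W+o(1).$$
Along a subsequence, $\mathbf e\cdot W(\tau)$ therefore converges weakly on $(0,Y_\infty)$, uniformly in $\tau$. The limit $H_\infty$ lies in $L^2_\tau H_0^1$ and solves the heat equation, so it is determined by its initial value. By the method of images, $H$ converges to the same limit, strongly for $\tau\ge\tau_0$.

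The $H^1$ bound makes the convergence of $W$ strong locally in $L^2_{\tau,y}$. Nothing escapes to infinity in $\|\cdot\|_s$: use the damping beyond $Y$ if $Y_\infty<\infty$, and the bound on $\|W\|_1$ otherwise. Along a further subsequence, $W(\tau')\to H_\infty(\tau')\mathbf e$ in $\|\cdot\|_s$ for almost every $\tau'$.

For $\tau>\tau'$, (14) gives $\|W(\tau)\|_s^2\le e^{C(\tau-\tau')}\|W(\tau')\|_s^2+o(1)$. Given a sequence of times $\tau$ with positive limit, let $\tau'$ increase to that limit. We find that the norms of $W(\tau)$ do not exceed, asymptotically, the norm of the weak limit. So the convergence is strong, uniformly in $\tau$. Under the last hypothesis of the lemma, $\tau'=0$ is also allowed. ∎

A translate $q(\xi-\sigma)$ corresponds to $W\approx e^{\eta\sigma}y\,\mathbf e$. We therefore define
$$\alpha(\tau)=H_y(0,\tau),\qquad \sigma(\tau)=\eta^{-1}\log\alpha(\tau),\qquad d(\tau)=\|\psi(\cdot+\sigma(\tau))-q\|_* .$$
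The function $d$ is continuous where $\alpha>0$, by the tail bound (15) below. We may assume $\kappa\le\min\{1/3,1/(36C_1)\}$.

**Lemma 4.** *In the setting of Lemma 3, let $\tau_1\ge2$. Suppose that on $[\tau_1-1,\tau_1]$ the slope $\alpha$ has a fixed positive lower bound and $d\le2\kappa$. Then $d(\tau_1)\le\kappa/2$ far enough along the sequence.*

*Proof.* For $\tau\ge1$, the odd extension of $H$ has uniformly bounded derivatives near $y=0$. Hence
$$|H(y,\tau)-\alpha(\tau_1)y|\le C(y^3+y|\tau-\tau_1|).$$
Shift the frame by $\sigma(\tau_1)$, and apply Lemma 2 on $[\tau_1-r^2,\tau_1]$ with $\rho=r\ell$, where $r$ is small and fixed. Since $\sigma$ varies by $O(r^2)$ there, we may take $\kappa_1=3\kappa$. By Lemma 3 we may take $\beta=Cr^2+o(1)$. As $\epsilon\le e^{-\eta\ell}$, the region $\xi\le\rho/4$ contributes at most $9C_1\kappa^2+Cr^2+o(1)<\kappa/2$.

For the remaining region use
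$$|\psi(\xi)|^3\le3\|\psi_x\|_\infty\int_\xi^\infty|\psi|^2\le C\ell^3e^{-2\eta\xi}.\tag{15}$$
Since $3a<2\eta/3$, the region $\xi>\rho/4$ contributes $o(1)$. ∎

We now define the RG map. It evolves $H$ for a time $T$, rescales lengths by $\Lambda$, and absorbs the change of amplitude into a constant $Z$:
$$I=\int_0^YH(y,0)\,\frac Y\pi\sin\frac{\pi y}{Y}\,dy,\qquad \Lambda=\min(\sqrt T,Y),\qquad Z=I\Lambda^{-3}e^{-\pi^2DT/Y^2},$$
$$H'(y)=\frac{H(\Lambda y,T)}{\Lambda Z},\qquad Y'=\frac Y\Lambda .\tag{16}$$
The sine is an eigenfunction of (13), so the new value of $I$ is exactly $1$.

**Lemma 5.** *For each large $M$ there is $T\ge16$ with the following property. If $Y\ge1$, $\|H(0)\|_1\le M$ and $\frac12\le I\le2$, then $\|H'\|_1\le M/2$. Moreover $Z$, and $\alpha$ on $[T-1,T+T^2]$, lie between positive constants depending only on $M$ and $T$.*

*Proof.* Let $k_j=j\pi/Y$ and $I_j=\int H(y,0)\,k_j^{-1}\sin k_jy\,dy$. The function $k^{-1}\sin ky$ is Lipschitz in $k^2$ with constant $y^3/6$, so $|I_j-I|\le CM(k_j^2-k_1^2)$. Put
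$$G(\tau)=\frac2Y\sum_jk_j^2e^{-Dk_j^2\tau}\asymp\min(\sqrt\tau,Y)^{-3}e^{-Dk_1^2\tau}.$$
Inserting a factor $(k_j^2-k_1^2)^i$, with $i=1,2$, in the sum gives at most $C\tau^{-i}G(\tau)$. Both estimates follow by comparison with an integral for $\tau\le Y^2$, and with the first terms for $\tau\ge Y^2$. The sine series now yields
$$\alpha(\tau)=G(\tau)\,[I+O(M/\tau)],\qquad \|H(T)\|_0^2\le C(1+M/T)^2G(2T).$$
Take $T\gg M$. Then the bounds on $\alpha$ hold, and $\|H(T)\|_0\le C\Lambda^{3/2}Z$ with $C$ independent of $M$. The bounds on $Z$ are immediate.

We have $\|H'\|_1=\Lambda^{-3/2}Z^{-1}\|H(T)\|_{1/\Lambda}$. If $\Lambda=Y$, this is at most $C$. If $\Lambda=\sqrt T$, then $Z\asymp\Lambda^{-3}$. The kernel of (13) is bounded by that of the half-line, and hence by $Cyy'T^{-3/2}e^{-(y-y')^2/4DT}$. This gives $\|H(T)\|_{2/\Lambda}\le CM\Lambda^{-3/2}$. Since $\|H\|_{1/\Lambda}^2\le\|H\|_0\|H\|_{2/\Lambda}$, we get $\|H'\|_1\le C\sqrt M\le M/2$. ∎

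*Proof of Theorem 3.* Fix $M$ and $T$ as in Lemma 5, and a large constant $S$. Call $(t_0,x_0,\ell)$ *good* if

(i) $\|W(0)\|_1\le M$ and $\frac12\le I\le2$;

(ii) $\|\psi\|_*\le S$ for $0\le\tau\le T$;

(iii) $d\le\kappa$ on $[T-1,T]$.

We claim that, for a good triple with $\ell$ large enough, $d\le\kappa/2$ on $[T,T+T^2]$ and the triple
$$(t_0+T\ell^2,\ x_0+\eta^{-1}\log Z,\ \Lambda\ell)\tag{17}$$
is good. We also claim that its value of $I$ tends to $1$ as $\ell\to\infty$, uniformly over solutions and cutoffs. It suffices to check these claims along sequences as in Lemma 3.

If $d$ first reached $2\kappa$ at some $\tau_1\in[T,T+T^2]$, Lemmas 3–5 would apply up to $\tau_1$ and give $d(\tau_1)\le\kappa/2$. So $d<2\kappa$ on this interval, and Lemma 4 improves the bound to $\kappa/2$.

By Lemma 3, the initial profile of (17) is $H'\mathbf e+o(1)$ in $\|\cdot\|_1$. Here we use that $\Lambda\ge2$ when $Y_\infty=\infty$. This gives (i) and $I\to1$. The interval required in (ii) lies in $[T,T+T^2]$ in the old time. On it, $\sigma-\eta^{-1}\log Z$ is bounded in terms of $M$ and $T$ alone, so (ii) holds for large $S$. Finally, on $T-1\le\tau'\le T$ the new shift is $\sigma(T+\Lambda^2\tau')-\eta^{-1}\log Z+o(1)$, which gives (iii).

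To start the iteration, choose a smooth $\chi_0\ge0$, equal to $1$ for $y\le1$ and to $0$ for $y\ge2$, with $\int_0^\infty y^2\chi_0=1$. We may suppose $M\ge2\|y\chi_0\|_1$. The open set of the theorem is the ball of radius $1/\ell_0$ about $q(x)\chi_0(x/\ell_0)$, and $\epsilon_0$ is chosen so that $L\ge\ell_0^2$.

Consider the triple $(0,0,\ell_0)$ as $\ell_0\to\infty$. Then $W(0)\to y\chi_0\mathbf e$ strongly, and $I\to1$. The odd extension of $H_\infty$ is smooth up to $\tau=0$, and its slope at the origin is positive and initially $1$. Define $\sigma$ and $d$ from $H_\infty$, so that $d(0)\to0$. The proof of Lemma 4 now works for every $\tau_1\in(0,T]$. For $\tau_1<r^2$ we use the unshifted frame and the case $t<\rho^2$ of Lemma 2. Hence $d\le\kappa/2$ on $[0,T]$. If $S$ was chosen large enough, the triple is good for large $\ell_0$.

Iterating (17) gives good triples $(t_j,x_j,\ell_j)$ for all $j$. On $[0,t_1]$ put $X=ct+\sigma$ with the shift just constructed. On $[t_{j+1},t_{j+2}]$ put $X=ct+x_j+\sigma_j$. Between junctions, $\dot X=c+O(\ell_0^{-2})$. The jumps at the junctions tend to zero as $\ell_0\to\infty$. Spreading each over one unit of time shows that $\psi$ follows $q$ within $\kappa$.

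Summing the shifts in (17) gives
$$\eta x_j=-3\log\frac{\ell_j}{\ell_0}-\frac{\pi^2D}{L^2}\,t_j+\sum_{i<j}\log I^{(i)},\tag{18}$$
where $I^{(i)}$ is the value of $I$ at step $i$. Each step lowers the first two terms by at least a fixed amount, whereas $\log I^{(i)}\to0$ as $\ell_i\to\infty$. For small $\epsilon$, the number of steps with $\ell_i$ below any given value is bounded. Finally, $\ell_j^2\asymp\min(t_j,L^2)$ for $j\ge1$, and $X-ct$ and $\Delta$ change by bounded amounts within a step. This proves the estimate for $X$. ∎

As a first illustration, take the equation tested numerically in [1],
$$\psi_t=\psi_{xx}-\gamma\psi_{xxxx}+F_b(\psi),\qquad F_b(\psi)=\psi(1-\psi)(1+\psi/b),\qquad 0<\gamma<\tfrac1{12}.$$
With $D=\sqrt{1-12\gamma}$, $\eta^2=(1-D)/(6\gamma)$ and $c=2\eta-4\gamma\eta^3$, one finds $\operatorname{Re}A(ik)=-Dk^2-\gamma k^4$, so (6) holds. For $b>1/2$ the spectral conditions hold at $\gamma=0$ by Sturm theory, and they persist for small $\gamma$ by [11]. We do not verify them for larger $\gamma$.

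The perturbation used in [1] is $-\min(\psi,\epsilon)(1-\psi)(1+\psi/b)$ for $\psi\ge0$. Extended as an odd function, it satisfies (2) and (3) with $\epsilon$ replaced by a fixed multiple. For $b>1/2$ and small $\gamma$, Theorem 3 thus shows that the front persists, with long-time mean speed
$$c-(1+o(1))\,\frac{\pi^2\eta\sqrt{1-12\gamma}}{\log^2\epsilon}.$$

The second example shows that (3) cannot be omitted from Theorem 3. For $b>2$ consider
$$u_t=u_{xx}+F_b(u),\qquad v_t=v_{xx}-v .\tag{19}$$
Since $F_b(u)\le u$ for $u\ge-1$, the critical Fisher front, together with $v=0$, is pulled with $c=2$ and $A(\nu)=\operatorname{diag}(\nu^2,\nu^2-2)$. Nontrivial steep data with $0\le u\le1$ spread at speed $2$. Add to the first equation the $p$-small term
$$-\epsilon\tanh(Ku_+/\epsilon)-\epsilon\min(|v|,1).\tag{20}$$
For every $K$, this perturbation is bounded by $2\epsilon$ and has $p=\epsilon$.

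**Theorem 4.** *Let $c_b=\sqrt{b/2}+\sqrt{2/b}$. For each small $\epsilon$ there is $K$ with the following property. For all steep data with $v(\cdot,0)\not\equiv0$ and every $c'\in(2,c_b)$, the perturbed solution has $u(x_j,t_j)\le-\frac12$ along a sequence with $t_j\to\infty$ and $x_j/t_j\to c'$.*

These data are dense, and $c_b$ can be as large as we please.

*Proof.* Constants may now depend on $\epsilon$ and the data. For $K\ge2$, $u_+$ is a subsolution for the bistable reaction $f_0(u)=F_b(u)-\epsilon\tanh(2u/\epsilon)$. Its wave $V$ has speed $c_0<2$, because
$$\frac{c_0^2}{4}\int e^{c_0\xi}V^2\le\int e^{c_0\xi}V'^2=\int e^{c_0\xi}Vf_0(V)<\int e^{c_0\xi}V^2 .$$
Fix positive $c_1,c_2$ with $c_0<c_1<c_2<2$. By the Fife–McLeod bound [12], $u_+\to0$ uniformly in $x\ge c_1t$. In this region, after some time $t_0$, $u_+$ is a subsolution of $u_t=u_{xx}-\Gamma u$ with $\Gamma=K/2-1$. Therefore $u\le e^{-\Gamma(t-t_0)}+e^{-\sqrt\Gamma(x-c_1t)}$. For $K$ large, depending only on $\epsilon$ and $b$,
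$$u\le Ce^{-3t}\quad\text{for }x\ge c_2t.\tag{21}$$

By analyticity there is $c_3\in(c_2,2)$ with $\int e^{c_3x/2}v(x,0)\,dx\ne0$. Choose $R$ with $\lambda=1-c_3^2/4-\pi^2/R^2>0$. The heat kernel formula gives $|v|\ge\theta e^{-2t}$ on $[c_3t,c_3t+R]$ for large $t$. Put
$$\Phi(t)=\int_0^Re^{c_3\xi/2}\sin(\pi\xi/R)\,u(c_3t+\xi,t)\,d\xi .$$
Suppose that $u\ge-1$ on this interval for all large $t$. Integrating by parts, and using (21) for the boundary terms, we get $\dot\Phi\le\lambda\Phi-\theta e^{-2t}$ for large $t$. But (21) also gives $\Phi\le Ce^{-3t}$. Integration from a late time forces $\Phi\to-\infty$, a contradiction. So $u<-1$ somewhere in the interval at arbitrarily late times.

The term (20) is nonpositive, so $u$ is a subsolution of the unperturbed equation. For negative values, $-u/b$ has the reaction $\phi(1-\phi)(1+b\phi)$, for which every nontrivial nonnegative datum spreads at speed $c_b$ [13]. Since $u$ and $u_x$ are bounded, comparison and continuous dependence give $T',\vartheta>0$ with the following property: if $u(x,t)\le-\frac12$, and $u(\cdot,t)\le\vartheta$ within distance $1/\vartheta$ of $x$, then $u(x+c'T',t+T')\le-\frac12$. Starting from one of the late points just found, (21) allows this step to be repeated indefinitely. ∎

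The physical meaning of these results is that a pulled front communicates with its tip through a diffusive zone of width $L$. A cutoff closes that zone with an absorbing wall. The detailed form of the wall disappears under rescaling, which is why (8) contains only $\eta$, $D$ and $\log\epsilon$. A perturbation that is merely $p$-small can leave the tip free to launch a different invasion, as in (20). The maximum principle forbids this for the scalar equation of [1], and a pushed front outruns it.

Our theorems are local in the initial data. They do not cover the borderline between pushed and pulled fronts. Nor do they cover pattern-forming fronts, for which van Saarloos has raised a separate objection to structural stability [14].
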